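\documentclass[11pt,a4paper,reqno]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\rH}{\mathrm{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
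\newcommand{\sfq}{\mathsf{q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\llan}{\langle\!\langle}
\newcommand{\rran}{\rangle\!\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\textbf{The torsion gradient flow is well posed\\ for every structure group}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the unrestricted negative gradient flow of the intrinsic-torsion energy has a unique smooth short-time solution on a closed manifold, for every closed subgroup $\rH\subset\SO(n)$. The energy may be any positive-definite invariant quadratic form in the torsion, and the gradient may be taken in any invariant $L^2$ metric. This covers almost Hermitian, almost contact metric and almost product structures, for which no DeTurck gauge makes the flow strictly parabolic. The proof rests on a cancellation in the first-order part of the linearised operator. For the standard energy and every $\rH$, we show that the flow continues as long as $\sup_M(|\Rm|^2+|\nabla T|^2+|T|^4)^{1/2}$ is integrable in time. We also show that strict parabolicity modulo diffeomorphisms and Shi-type estimates each hold if and only if the Lie algebra of $\rH$ contains no non-zero decomposable $2$-form.
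\end{abstract}

\tableofcontents

\section{Introduction}

Fix a closed oriented manifold $M$ of dimension $n\geq3$ and a closed subgroup $\rH\subset\SO(n)$. An $\rH$-structure $\xi$ on $M$ determines a metric $g$ and an intrinsic torsion $T$, which vanishes exactly when $\xi$ is parallel. One way to look for torsion-free structures is to decrease
\[
 \mathcal E(\xi)=\frac12\int_M|T|^2\,\vol_g
\]
among all $\rH$-structures, with the metric free to move. The first variation of $\mathcal E$ was computed in \cite{FLMS}, and the resulting negative gradient flow is
\begin{equation}\label{eq:flow}
 \partial_t\xi=\Big(\mu\big(-\sym(\Div T^t)+T\star T-\tfrac12|T|^2g\big)+\Div T\Big)\diamond\xi ,
\end{equation}
where $\mu>0$ is a weight on the symmetric directions.

Short-time existence for flows of this kind has been established for particular groups. Weiss and Witt \cite{WW} treated a Dirichlet energy of $\mathrm G_2$-structures, and Ammann, Weiss and Witt \cite{AWW} its spinorial counterpart. Further results are due to Dwivedi, Gianniotis and Karigiannis \cite{DGK} for $\mathrm G_2$, to Dwivedi \cite{Dwi} for $\Spin(7)$, and to Fowdar and S\'a Earp \cite{FS} for $\SU(2)$. The most general results we know are those of Fadel, Fowdar, Loubeau, Moreno and S\'a Earp \cite[Theorems D and E]{FFLMS}. They solve \eqref{eq:flow}, for one value of $\mu$ in each case, when the projection onto $\fh^\perp$ is given by a $4$-form and when $\rH=\SU(m)$. All these proofs produce a strictly parabolic system by DeTurck's trick \cite{DeT}. By \cite[Proposition F]{FFLMS} this method fails for $\rH=\rU(m)$, and existence is left undecided there. The parabolic flows of almost Hermitian structures in \cite{ST,KT} are different equations.

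We remove every hypothesis on $\rH$ and $\mu$. The choice of norms turns out not to matter either. Write $\fm=\fh^\perp$, and let $\sfq$ and $\sfb$ be positive-definite symmetric $\rH$-equivariant endomorphisms of $\Lambda^1\otimes\Lambda^2_\fm$ and $\Sigma^2\oplus\Lambda^2_\fm$, respectively. They define an energy $\mathcal E_{\sfq}=\frac12\int\langle\sfq T,T\rangle$ and an $L^2$ metric $\int\langle\sfb A,A\rangle$ on variations $A\diamond\xi$.

\begin{thmx}[Theorem \ref{thm:main}]\label{thm:A}
Let $\rH\subset\SO(n)$ be any closed subgroup and let $\xi_0$ be a smooth $\rH$-structure on $M$. For all $\sfq$ and $\sfb$ as above, the negative gradient flow of $\mathcal E_\sfq$ with respect to $\sfb$ has a unique smooth solution with $\xi(0)=\xi_0$ on some interval $[0,\varepsilon)$. In particular, this holds for \eqref{eq:flow} with any $\mu>0$.
\end{thmx}

The theorem includes $\rU(m)$, $\rU(m)\times1$ and $\SO(p)\times\SO(n-p)$, where the principal symbol has a kernel transverse to the diffeomorphism orbits. In such a situation the first-order terms matter, and a gradient structure alone does not control them. For instance, $\partial_tv=\nabla\Div v+\operatorname{curl}v$ is a gradient flow on the $3$-torus with non-negative symbol, yet it is ill posed, as the solutions $e^{Nt}(\sin Nz,\cos Nz,0)$ show. Our main observation, Lemma \ref{lem:null}, is that the corresponding first-order term for $\mathcal E_\sfq$ factors through the linearised torsion. It can then be absorbed by the part of the dissipation that survives. The factorisation follows from $[\fh,\fh]\subset\fh$ and $[\fh,\fm]\subset\fm$, so no classification of groups is needed.

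The other two results concern \eqref{eq:flow} and the quantity
\[
 \Lambda(t)=\sup_M\big(|\Rm|^2+|\nabla T|^2+|T|^4\big)^{1/2}.
\]

\begin{thmx}[\S\ref{sec:continuation}]\label{thm:B}
Let $\rH$ and $\mu>0$ be arbitrary, and let $\xi(t)$ be a solution of \eqref{eq:flow} whose maximal interval $[0,T_0)$ is finite. There are constants $c=c(n,\rH,\mu)>0$ and $B$, the latter depending on the solution, such that
\[
 \int_0^t\Lambda(s)\,ds\geq c\log\frac1{T_0-t}-B\qquad\text{for }0\le t<T_0.
\]
In particular, $\int_0^{T_0}\Lambda=\infty$ and $\limsup_{t\nearrow T_0}(T_0-t)\Lambda(t)\geq c$.
\end{thmx}

The group does decide whether the flow is smoothing.

\begin{thmx}[\S\ref{sec:shi}]\label{thm:C}
For a closed subgroup $\rH\subset\SO(n)$ and $\mu>0$, the following are equivalent.
\begin{enumerate}
\item[(i)] The Lie algebra $\fh\subset\Lambda^2$ contains no non-zero decomposable $2$-form.
\item[(ii)] Near any $\rH$-structure, \eqref{eq:flow} becomes strictly parabolic after adding $\mathcal L_X\xi$, for some vector field $X$ depending on the $1$-jet of $\xi$.
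\item[(iii)] There are constants $C_j=C_j(n,\rH,\mu)$ such that every solution on a closed manifold with $\Lambda\leq K$ on $[0,t]$, where $0<t\leq1/K$, satisfies
\[
 |\nabla^j\Rm|+|\nabla^{j+1}T|\leq C_jKt^{-j/2}\quad\text{at time }t,\quad\text{for all }j\geq1.
\]
\end{enumerate}
When these hold, a finite maximal time $T_0$ satisfies $\Lambda(t)\geq c/(T_0-t)$ for all $t<T_0$, with $c=c(n,\rH,\mu)>0$.
\end{thmx}

Condition (i) holds for $\SU(m)$, $\mathrm G_2$, $\Spin(7)$, $\Sp(k)\Sp(1)$ with $k\geq2$, and their subgroups. Shi-type estimates and blow-up criteria in terms of $\Lambda$ were proved for the modified Ricci-harmonic flow in \cite[Theorems G and H]{FFLMS}, and for reasonable $\Spin(7)$-flows by Duthie \cite{Dut}. Those arguments use the maximum principle, and both papers note that the gradient flow does not have the form they require. We use integral estimates, as He and Wang \cite{HW} did for the spinor flow. When (i) fails, we prove only the integrated blow-up rate of Theorem \ref{thm:B}.

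Section \ref{sec:algebra} contains the variational formulae, the kernel of the symbol and the cancellation lemma. Theorem \ref{thm:A} is proved in Section \ref{sec:ste}, and Theorems \ref{thm:B} and \ref{thm:C} in Section \ref{sec:long}.

\paragraph{Notation and conventions.}
Our conventions are those of \cite{FFLMS}. A compact linear group is the stabiliser of finitely many tensors, so we regard $\xi$ as a multi-tensor. Except in coordinate computations, indices refer to an orthonormal frame $(e_i)$. Repeated indices are summed, and inner products are full contractions. We write $(v\wedge w)_{ab}=v_aw_b-v_bw_a$. A $2$-tensor $A$ acts on tensors as the derivation with $(A\diamond\eta)_l=A_{lk}\eta_k$ on $1$-forms. Its symmetric and skew parts are $S$ and $C$. From Section \ref{sec:ste} on, $C$ and $c$ denote positive constants instead. We put $E=\Sigma^2\oplus\Lambda^2_\fm$ and write $\pi_E,\pi_\fm,\pi_\fh$ for orthogonal projections, which act on the last two indices.

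The torsion is defined by $\nabla_l\xi=T_l\diamond\xi$ with $T_l\in\Lambda^2_\fm$. In \eqref{eq:flow},
\[
 (\Div T)_{ab}=\nabla_pT_{p,ab},\qquad \sym(\Div T^t)_{ab}=\nabla_pT_{a,pb}+\nabla_pT_{b,pa},\qquad (T\star T)_{ab}=\langle T_a,T_b\rangle .
\]
A tensor field is \emph{algebraic} if it is induced by an $\rH$-invariant tensor on $\mathbb R^n$. Such a field $\Xi$ satisfies $\nabla_l\Xi=T_l\diamond\Xi$. The symbol $*$ denotes contraction with an algebraic tensor. Curvature is $(R_{ij})_{ab}=R_{ijab}=g(R(e_i,e_j)e_a,e_b)$. Principal symbols are obtained by replacing $\nabla$ with a covector $\chi$.

\section{Variations of the intrinsic torsion}\label{sec:algebra}

\subsection{The linearised torsion and the gradient}

Let $\partial_t\xi=A\diamond\xi$ with $A=S+C\in\Gamma(E)$, so that $\partial_tg=2S$. For a time-dependent tensor $\alpha$, put
\[
 \dot\alpha=\partial_t\alpha-A\diamond\alpha .
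\]
This is the derivative in a moving $\rH$-frame, as in Uhlenbeck's trick. It is a derivation and annihilates $g$ and all algebraic tensors. For a covector $\eta$ and any $2$-tensor $A=S+C$, define $\gamma_\eta(A)\in\Lambda^1\otimes\Lambda^2$ by
\[
 \gamma_\eta(A)_l=\eta_lC-\eta\wedge Se_l ,
\]
and set
\[
 \Gamma(A)=\gamma_{e_p}(\nabla_pA),\qquad DA=\pi_\fm\Gamma(A).
\]
The next lemma restates formulae from \cite{FLMS} and \cite[\S3.2]{FFLMS}.

\begin{lemma}\label{lem:variation}
We have $(\nabla\alpha)^{\textstyle\cdot}_l=\nabla_l\dot\alpha+\Gamma(A)_l\diamond\alpha-A_{lk}\nabla_k\alpha$ and $\dot T_l=(DA)_l-A_{lk}T_k$.
\end{lemma}

\begin{proof}
The Christoffel symbols vary by $\nabla_lS_{jk}+\nabla_jS_{lk}-\nabla_kS_{lj}=(\nabla_lA-\Gamma(A)_l)_{jk}$. Hence
\[
 \partial_t\nabla_l\alpha=\nabla_l(\dot\alpha+A\diamond\alpha)-(\nabla_lA-\Gamma(A)_l)\diamond\alpha .
\]
Subtracting $(A\diamond\nabla\alpha)_l=A\diamond\nabla_l\alpha+A_{lk}\nabla_k\alpha$ gives the first formula. For the second take $\alpha=\xi$, and note that $\dot T_l\in\Lambda^2_\fm$ because $\pi_\fm$ is algebraic.
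\end{proof}

For $\tau\in\Gamma(\Lambda^1\otimes\Lambda^2_\fm)$ and $A'\in E$, the formal adjoint of $D$ satisfies
\begin{equation}\label{eq:Dstar}
 \langle D^*\tau,A'\rangle=-\langle\nabla_p\tau,\gamma_{e_p}(A')\rangle,\qquad\text{that is,}\qquad D^*\tau=\sym(\Div\tau^t)-\pi_\fm\Div\tau .
\end{equation}
By Lemma \ref{lem:variation}, $\frac d{dt}\mathcal E_\sfq=\int\langle D^*(\sfq T)+T*T,A\rangle$. All the flows in Theorem \ref{thm:A} therefore have the form
\begin{equation}\label{eq:general}
 \partial_t\xi=\big(-\sfb^{-1}D^*(\sfq T)+Q(T)\big)\diamond\xi,
\end{equation}
where $Q:\Lambda^1\otimes\Lambda^2_\fm\to E$ is a smooth $\rH$-equivariant map. The flow \eqref{eq:flow} has $\sfq=1$ and $\sfb(S+C)=\mu^{-1}S+C$.

\subsection{The kernel of the symbol}

The principal symbol of $D$ is $\sigma_\chi=\pi_\fm\gamma_\chi$. Infinitesimal diffeomorphisms act by
\[
 \mathcal L_X\xi=(\cK X)\diamond\xi,\qquad \cK X=\pi_E(\nabla X)+X_lT_l .
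\]
The symbol $k_\chi X=\pi_E(\chi\otimes X)$ of $\cK$ is injective for $\chi\neq0$, since its symmetric part is.

Let $|\chi|=1$. Every $A=S+C\in E$ can be written as
\begin{equation}\label{eq:split}
 A=P+\chi\otimes X+\hat C,\qquad X=2S\chi-\langle S\chi,\chi\rangle\chi,\qquad \hat C=C-\chi\wedge S\chi ,
\end{equation}
where $P$ is the restriction of the form $S$ to $\chi^\perp$, extended by $P\chi=0$. Put $\beta_v=\chi\wedge Pv$ and $\beta_l=\beta_{e_l}$. Then
\begin{equation}\label{eq:gamma}
 \gamma_\chi(A)_l=\chi_l\hat C-\beta_l,\qquad \chi_l\beta_l=0 .
\end{equation}
In particular, $\pi_\fm\hat C$ and $\pi_\fm\beta$ are linear functions of $\sigma_\chi A$, with coefficients polynomial in $\chi$.

\begin{proposition}\label{prop:kernel}
Let $W_\chi=\{w\perp\chi:\chi\wedge w\in\fh\}$. Then $\ker\sigma_\chi=\operatorname{im}k_\chi\oplus S^2W_\chi$.
\end{proposition}

\begin{proof}
Projecting \eqref{eq:split} to $E$ gives $A=P+k_\chi X+\pi_\fm\hat C$. By a dimension count, $E=S^2(\chi^\perp)\oplus\operatorname{im}k_\chi\oplus\Lambda^2_\fm$ is a direct sum. By \eqref{eq:gamma}, $\sigma_\chi A=0$ if and only if $\pi_\fm\hat C=0$ and the image of $P$ lies in $W_\chi$.
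\end{proof}

\begin{example}
A non-zero element of $\mathfrak{so}(n)$ is decomposable when exactly one of its rotation angles is non-zero. In $\mathfrak{su}(m)$ the angles sum to zero. The groups $\mathrm G_2$ and $\Spin(7)$ share maximal tori with $\SU(3)$ and $\SU(4)$. In $\mathfrak{sp}(k)\oplus\mathfrak{sp}(1)$ the angles are $\theta_i\pm\theta$ for $1\le i\le k$. So $W_\chi=0$ for all these groups, provided $k\ge2$ in the last case. For $\rU(m)$ we have $W_\chi=\mathbb RJ\chi$, which gives the null direction $J\chi\otimes J\chi$ of \cite{FFLMS}. For $\SO(p)\times\SO(n-p)$ with $0<p<n$, the dimension of $W_\chi$ varies with $\chi$.
\end{example}

\subsection{The cancellation lemma}

By \eqref{eq:Dstar} and Lemma \ref{lem:variation},
\begin{equation}\label{eq:N}
 (D^*\tau)^{\textstyle\cdot}=D^*\dot\tau+N_\tau A+A*\nabla\tau,\qquad
 \langle N_\tau A,A'\rangle=-\langle\Gamma(A)_p\diamond\tau,\gamma_{e_p}(A')\rangle .
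\end{equation}
The first-order operator $N_\tau$ involves $\pi_\fh\Gamma(A)$, which $DA$ does not control. Its symbol is the bilinear form
\[
 \nu_\chi(A,A')=-\langle\gamma_\chi(A)_p\diamond\tau,\gamma_{e_p}(A')\rangle .
\]
Since the rank of $\sigma_\chi$ may jump, we need more than the vanishing of $\nu_\chi$ on $\ker\sigma_\chi$. We need a factorisation that is smooth in $\chi$.

\begin{lemma}\label{lem:null}
For $\tau\in\Lambda^1\otimes\Lambda^2_\fm$ and $|\chi|=1$, there are linear maps $m_1,m_2:E\to\Lambda^1\otimes\Lambda^2_\fm$ such that
\begin{equation}\label{eq:null}
 \nu_\chi(A,A')=\langle m_1A,\sigma_\chi A'\rangle+\langle\sigma_\chi A,m_2A'\rangle\qquad\text{for all }A,A'\in E.
\end{equation}
They are linear in $\tau$, polynomial in $\chi$, and $\rH$-equivariant in $(\tau,\chi)$.
\end{lemma}

\begin{proof}
Decompose $A$ and $A'$ by \eqref{eq:split}, with primes for the data of $A'$. Call a bilinear expression \emph{null} if it has the form of the right side of \eqref{eq:null}. By \eqref{eq:gamma}, any contraction that is linear in one of $\pi_\fm\hat C$, $\pi_\fm\beta$, $\pi_\fm\hat C'$, $\pi_\fm\beta'$ is null. Since $2$-forms act skew-adjointly,
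\begin{align*}
 \nu_\chi(A,A')={}&-\langle\hat C\diamond\tau,\gamma_\chi(A')\rangle+\langle\beta_p\diamond\tau,e_p\otimes\hat C'\rangle\\
 &-\langle\tau,\beta_p\diamond\gamma_{e_p}(\chi\otimes X')\rangle-\langle\tau,\beta_p\diamond\gamma_{e_p}(P')\rangle .
\end{align*}
We show that each of the four terms is null.

\emph{First two terms.} The algebra $\fh$ preserves $\Lambda^1\otimes\Lambda^2_\fm$. So for $B\in\Lambda^2$ and $\psi\in\Lambda^1\otimes\Lambda^2$,
\[
 \langle B\diamond\tau,\psi\rangle=\langle(\pi_\fm B)\diamond\tau,\psi\rangle+\langle(\pi_\fh B)\diamond\tau,\pi_\fm\psi\rangle ,
\]
and both terms are null.

For the other two we use that $\gamma$ is $\SO(n)$-equivariant, so $\beta_p$ acts on $\gamma_\eta(B)$ by the Leibniz rule in $\eta$ and $B$. From $\beta_p\diamond v=\langle Pe_p,v\rangle\chi-\langle\chi,v\rangle Pe_p$ we get
\[
 \beta_p\diamond e_p=(\tr P)\chi,\qquad\beta_p\diamond\chi=-Pe_p,\qquad \beta_p\diamond P'=\chi\otimes P'Pe_p+P'Pe_p\otimes\chi .
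\]

\emph{Third term.} The expression
\[
 \gamma_\eta(v\otimes w)_l=\tfrac12(\eta_l\,v\wedge w-v_l\,\eta\wedge w-w_l\,\eta\wedge v)
\]
is skew in $(\eta,v)$. Thus $\gamma_\chi(\chi\otimes X')=0$ and, as $P$ is symmetric, $\gamma_{e_p}(Pe_p\otimes X')=0$. What remains is
\begin{align*}
 \beta_p\diamond\gamma_{e_p}(\chi\otimes X')&=-\gamma_\chi\big(e_p\otimes(\beta_p\diamond X')\big)
 =-\gamma_\chi(PX'\otimes\chi)+\langle\chi,X'\rangle\gamma_\chi(P)\\
 &=\chi\otimes\beta_{X'}-\langle\chi,X'\rangle\beta .
\end{align*}
Its inner product with $\tau$ involves only $\pi_\fm\beta$, so it is null.

\emph{Fourth term.} We have $[\beta_c,\beta'_c]=\beta_c\diamond(\chi\wedge P'e_c)=-Pe_c\wedge P'e_c=-e_p\wedge P'Pe_p$. Therefore
\begin{align*}
 \big(\beta_p\diamond\gamma_{e_p}(P')\big)_l&=-(\tr P)\beta'_l-e_p\wedge\big(\chi_lP'Pe_p+\langle P'Pe_p,e_l\rangle\chi\big)\\
 &=-(\tr P)\beta_l'+\chi_l[\beta_c,\beta'_c]+\beta_{P'e_l}.
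\end{align*}
The first and last summands pair with $\tau$ to give null terms. So does the middle one, because $[\fh,\fh]\subset\fh$ implies
\[
 \pi_\fm[\beta_c,\beta'_c]=\pi_\fm\big([\pi_\fm\beta_c,\beta'_c]+[\pi_\fh\beta_c,\pi_\fm\beta'_c]\big).
\]
All coefficients above are linear in $\tau$, polynomial in $\chi$ and equivariant.
\end{proof}

\section{Short-time existence and uniqueness}\label{sec:ste}

The following statement contains Theorem \ref{thm:A}.

\begin{theorem}\label{thm:main}
For all $\rH$, $\sfq$, $\sfb$ and $Q$, and every smooth $\rH$-structure $\xi_0$ on $M$, the flow \eqref{eq:general} has a smooth solution on some interval $[0,\varepsilon)$ with $\xi(0)=\xi_0$. Two smooth solutions with the same initial value agree as long as both exist.
\end{theorem}

We use the standard fact that a quasilinear second-order system on a closed manifold has a unique smooth short-time solution if the principal symbol of its linearisation at the initial datum is positive definite for some fibre metric \cite[Chapter 15, \S\S7--8]{Tay}.

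\subsection{The gauge and the linear estimate}

Let $E_0$ be the bundle $E$ of $\xi_0$, and let $\bar\nabla$ be a metric connection on it. For small $\rho>0$, the map $u\mapsto\xi(u)=e^u\cdot\xi_0$, defined on sections of $E_0$ with $|u|<2\rho$, parametrises a $C^0$-neighbourhood of $\xi_0$. Its differential is $v\mapsto(\Theta_uv)\diamond\xi(u)$, where $\Theta_u:E_0\to E$ is a bundle isomorphism depending smoothly on $(x,u(x))$. In an orthonormal frame of $\xi(u)$, define the vector field
\[
 X(u)_k=(\sfb\,\Theta_u\bar\nabla_{e_i}u)_{ik}.
\]
Adding $\mathcal L_X\xi$ to \eqref{eq:general} gives
\begin{equation}\label{eq:gauged}
 \partial_tu=F(u),\qquad \Theta_uF(u)=-\sfb^{-1}D^*(\sfq T)+Q(T)+\cK X .
\end{equation}
Both $T$ and $X$ are affine in $\partial u$. Hence, in a trivialising chart,
\begin{equation}\label{eq:quasi}
 F(u)=\sfa^{ij}(x,u)\partial_i\partial_ju+f(x,u,\partial u),\qquad \sfa^{ij}=\sfa^{ji}.
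\end{equation}

Let $L_u$ be the linearisation of $F$ at $u$, and write $A=\Theta_uv$. Define a fibre metric $h(x,u)$ on $E_0$ by
\[
 \langle hv,v\rangle\,\vol_{g_0}=\langle\sfb A,A\rangle\,\vol_g,\qquad\text{and put}\qquad (v,w)_u=\int\langle hv,w\rangle\,\vol_{g_0}.
\]
Consider the operator $v\mapsto(\sfq^{1/2}DA,\cK^*\sfb A)$. Identify its target with a fixed Euclidean bundle by means of $e^u$, and multiply it by $(\vol_g/\vol_{g_0})^{1/2}$. Let $\bD_u=d_j(x,u)\bar\nabla_j$ be the operator with the same principal symbol, which we denote by $d(\chi)$.

\begin{proposition}\label{prop:linear}
There are $r\geq2$ and $C$ such that, for all smooth $u$ with $\|u\|_{C^r}\leq\rho$ and all smooth $v$,
\begin{align}
 h\,\sfa^{ij}\chi_i\chi_j&=d(\chi)^td(\chi),\label{eq:square}\\
 (L_uv,v)_u&\leq-\tfrac12\|\bD_uv\|_{L^2}^2+C\|v\|_{L^2}^2.\label{eq:garding}
\end{align}
\end{proposition}

\begin{proof}
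Let $O(A)$ denote a term of order zero in $A$, with coefficients depending smoothly on the $2$-jet of $u$. Since $(\cK^*B)_k=-\nabla_iB_{ik}+\langle T_k,B\rangle$, the variations of $X$ and $T$ in the direction $v$ are
\[
 \delta X=-\cK^*\sfb A+O(A),\qquad \dot T=DA+O(A).
\]
The variation of $\mathcal L_X\xi$ is $\mathcal L_{\delta X}\xi+\mathcal L_X(A\diamond\xi)=(\cK\,\delta X+\nabla_XA+O(A))\diamond\xi$. With \eqref{eq:N} and $N=N_{\sfq T}$, this gives
\[
 \Theta_uL_uv=-\sfb^{-1}(D^*\sfq\dot T+NA)+Q'(T)\dot T+\cK\,\delta X+\pi_E\nabla_XA+O(A).
\]
After multiplication by $\sfb$, the right side has principal symbol $\sigma_\chi^t\sfq\sigma_\chi+\sfb k_\chi k_\chi^t\sfb$. This proves \eqref{eq:square}.

Now take the $L^2$ product with $\sfb A$. Integration by parts shows that $\int\langle\nabla_XA,\sfb A\rangle=O(\|A\|^2)$. Thus, in $L^2$ norms,
\begin{equation}\label{eq:pre}
 (L_uv,v)_u\leq-\|\sfq^{1/2}DA\|^2-\|\cK^*\sfb A\|^2+|(NA,A)|+C\big(\|DA\|+\|\cK^*\sfb A\|+\|A\|\big)\|A\| .
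\end{equation}
Apply Lemma \ref{lem:null} with $\tau=\sfq T$. By equivariance, $m_1$ and $m_2$ define smooth symbols on $T^*M\setminus0$, homogeneous of degree zero. Quantise them in a fixed atlas, to obtain pseudodifferential operators $M_1$ and $M_2$ of order zero. The symbol of $D^*$ is $-\sigma_\chi^t$, so \eqref{eq:null} says that
\[
 N=-D^*M_1+M_2^*D+M_0,
\]
with $M_0$ of order zero. The $L^2$ operator norms of $M_0,M_1,M_2$ are bounded in terms of finitely many derivatives of the symbols and coefficients involved \cite[\S18.1]{Hor}. These are smooth functions of $(x,u,\partial u,\chi)$, so the norms are uniformly bounded for $\|u\|_{C^r}\le\rho$ if $r$ is large enough. Hence
\[
 |(NA,A)|\leq C(\|DA\|+\|A\|)\|A\| .
\]
Substituting in \eqref{eq:pre} and using Young's inequality gives \eqref{eq:garding}.
\end{proof}

\subsection{Solving the degenerate system}

We use parabolic regularisation. As in the theory of scalar equations with non-negative characteristic form \cite{OR}, the point is to absorb the top-order commutators in the degenerate dissipation. Here \eqref{eq:square} makes this possible.

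\begin{proposition}\label{prop:solve}
The system \eqref{eq:gauged} with $u(0)=0$ has a smooth solution on some interval $[0,t_0]$. Any two such solutions agree for small $t$.
\end{proposition}

\begin{proof}
\emph{Existence.} For $0<\epsilon\leq1$, the system $\partial_tu=F(u)+\epsilon\bar\Delta u$ is strictly parabolic by \eqref{eq:square}. We estimate its solution with $u(0)=0$, uniformly in $\epsilon$, for as long as $\|u\|_{C^r}\leq\rho$.

Choose finitely many cut-off functions $\phi$, supported in trivialising charts, with $\sum\phi^2=1$. Fix $k\geq2$, let $v$ range over the sections $\phi\,\partial^\alpha u$ with $|\alpha|\leq k$, and set
\[
 Y_k=\sum_v(v,v)_u,\qquad \cN=1+\|u\|_{H^k},\qquad \cD=\|\bD_uu\|_{H^k}.
\]
Then $Y_k$ is uniformly equivalent to $\|u\|_{H^k}^2$. Let $\mathcal R$ denote any term whose $L^2$ norm on the support of $\phi$ is at most $C_k\cN$. Since $\|u\|_{C^2}$ is bounded, \eqref{eq:quasi} and Moser's product and composition estimates \cite[Chapter 13, \S3]{Tay} give
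\begin{align}
 \phi\,\partial^\alpha F(u)&=L_uv-2\sfa^{ij}\partial_i\phi\,\partial_j\partial^\alpha u+\phi\sum_p\alpha_p(\partial_p\sfa^{ij})\partial_i\partial_j\partial^{\alpha-e_p}u+\mathcal R,\label{eq:comm}\\
 d_j\partial_j\partial^\beta u&=\partial^\beta(\bD_uu)+\mathcal R\qquad(|\beta|\leq k).\label{eq:commD}
\end{align}
Here $\partial_p\sfa^{ij}$ is the total derivative of $\sfa^{ij}(x,u(x))$. By \eqref{eq:commD},
\[
 \|\bD_uv\|\leq C(\cD+\cN),\qquad \sum_v\|\bD_uv\|^2\geq c\,\cD^2-C\cN^2 .
\]
By \eqref{eq:square}, $2\sfa^{ij}=h^{-1}(d_i^td_j+d_j^td_i)$. So the two middle terms of \eqref{eq:comm} are sums of expressions
\[
 m\,d_j\partial_j\partial^\beta u\qquad\text{and}\qquad h^{-1}d_j^t\,m\,\partial_j\partial^\beta u,\qquad |\beta|\leq k,
\]
where the matrix function $m$ is independent of the summation index $j$ and bounded in $C^1$. An expression of the first kind has $L^2$ norm at most $C(\cD+\cN)$, by \eqref{eq:commD}. For one of the second kind, take the product $(\cdot,v)_u$ and integrate $\partial_j$ by parts. The result is at most $C\cN(\|\bD_uv\|+\cN)$.

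One integration by parts also gives
\[
 \sum_v(\phi\,\partial^\alpha\bar\Delta u,v)_u\leq-c\|u\|_{H^{k+1}}^2+C\|u\|_{H^{k+1}}\|u\|_{H^k}\leq C\cN^2 ,
\]
and $\partial_th$ is bounded because $\partial_tu$ is. Combining these bounds with \eqref{eq:garding}, we obtain
\begin{equation}\label{eq:Yk}
 \frac{d}{dt}Y_k\leq-c\,\cD^2+C\cD\cN+C\cN^2\leq C_k(1+Y_k),
\end{equation}
with $C_k$ independent of $\epsilon$.

Take $k>r+n/2$. Since $Y_k(0)=0$, \eqref{eq:Yk} and Sobolev embedding give a time $t_0>0$, independent of $\epsilon$, up to which $\|u\|_{C^r}\leq\rho/2$. Then \eqref{eq:Yk} bounds every Sobolev norm up to that time, so the regularised solutions exist on $[0,t_0]$. The equation bounds their time derivatives as well. By the Arzel\`a--Ascoli theorem, a subsequence converges smoothly as $\epsilon\to0$ to a solution of \eqref{eq:gauged}.

\emph{Uniqueness.} Let $u$ and $u+w$ be smooth solutions, on an interval so short that both have $C^r$ norm at most $\rho$. By \eqref{eq:quasi} and Taylor's formula,
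\[
 |\partial_tw-L_uw|\leq C\big(|w||\bar\nabla^2w|+|w|^2+|\bar\nabla w|^2\big)\le C\big(|w|+|\bar\nabla w|^2\big).
\]
Integration by parts gives $\int|\bar\nabla w|^4\leq C\int|w||\bar\nabla w|^2|\bar\nabla^2w|$, and so $\|\bar\nabla w\|_{L^4}^2\leq C\|w\|_{L^2}$. Now \eqref{eq:garding} yields $\frac d{dt}(w,w)_u\leq C(w,w)_u$. Hence $w=0$.
\end{proof}

\subsection{Removing the gauge}

\begin{proof}[Proof of Theorem \ref{thm:main}]
This is the usual DeTurck argument, as in \cite{WW}. Let $\hat\xi(t)=\xi(u(t))$ be given by Proposition \ref{prop:solve}, and solve
\begin{equation}\label{eq:ode}
 \partial_t\varphi_t=-X(\hat\xi(t))\circ\varphi_t,\qquad\varphi_0=\mathrm{id}.
\end{equation}
By diffeomorphism invariance, $\varphi_t^*\hat\xi(t)$ solves \eqref{eq:general}.

Conversely, let $\xi(t)$ be any smooth solution starting at $\xi_0$. Consider
\[
 \partial_t\varphi_t=-X\big((\varphi_t)_*\xi(t)\big)\circ\varphi_t,\qquad\varphi_0=\mathrm{id}.
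\]
This is a quasilinear second-order system for $\varphi_t$. Its linearisation at the initial datum has leading part $-\cK^*\sfb\cK$, whose symbol $k_\chi^t\sfb k_\chi$ is positive definite for every $\rH$. So it has a short-time solution by diffeomorphisms, and $(\varphi_t)_*\xi(t)$ solves \eqref{eq:gauged}. By Proposition \ref{prop:solve}, $(\varphi_t)_*\xi(t)=\hat\xi(t)$ for small $t$. Then $\varphi_t$ is the unique solution of \eqref{eq:ode}, and $\xi(t)$ is determined for small $t$. Applying this at the last time up to which two solutions agree finishes the proof.
\end{proof}

\section{Continuation and Shi-type estimates}\label{sec:long}

In this section $\xi(t)$ solves \eqref{eq:flow} with velocity $A$, and we put $U=(\Rm,\nabla T)$. Unless stated otherwise, constants depend only on $n$, $\rH$, $\mu$ and the order of differentiation.

A \emph{monomial} is a contraction of factors $\nabla^iT$ and $\nabla^j\Rm$ with an algebraic tensor. These factors have \emph{weights} $i+1$ and $j+2$, and the weight of a monomial is the sum of the weights of its factors. A monomial is \emph{metric} if it is contracted using $g$ alone. We write $\cM_w$ for any linear combination of monomials of weight $w$ with at least two factors.

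Put $(dT)_{ij}=\nabla_iT_j-\nabla_jT_i$. The Ricci identity for $\xi$ gives $\pi_\fm\Rm=-dT+T*T$, which is the Bianchi-type identity of \cite{FLMS}. Differentiating this and $\pi_\fh T=0$, we get
\begin{equation}\label{eq:bianchi}
 \pi_\fm\nabla^j\Rm=-\nabla^jdT+\cM_{j+2},\qquad \pi_\fh\nabla^jT=\cM_{j+1}.
\end{equation}
Each monomial in the first error term has a torsion factor, and those in the second have only torsion factors.

\subsection{An energy inequality for every group}

Fix an even integer $k\geq8$ and set
\[
 I=I_k=\int_M\big(|\nabla^kU|^2+|U|^{k+2}+|T|^{2k+4}\big),\qquad G=\int_M|\nabla^{k+2}T|^2 .
\]
Call a quantity \emph{negligible} if its absolute value is at most $C(\Lambda I+\sqrt{\Lambda IG})$, and write $\approx$ for equality modulo negligible terms. The flow will dissipate $G$, but in general it does not dissipate $\int|\nabla^{k+1}\Rm|^2$.

\begin{lemma}\label{lem:easy}
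The integral of a scalar monomial of weight $2k+6$ with at least three factors is negligible, except possibly when its factors are exactly $T$, $\nabla^i\Rm$ and $\nabla^j\Rm$.
\end{lemma}

\begin{proof}
Hamilton's interpolation inequalities \cite[\S12]{Ham} give, with constants independent of the metric,
\[
 \|\nabla^jU\|_{2k/j}\leq C\|U\|_\infty^{1-j/k}\|\nabla^kU\|_2^{j/k},\qquad
 \|\nabla^jU\|_{(2k+4)/(j+2)}\leq C\|U\|_{k+2}^{1-j/k}\|\nabla^kU\|_2^{j/k}
\]
for $0\leq j\leq k$. By H\"older's inequality, a factor $\Phi$ of weight $w\leq k+2$ then satisfies
\[
 \|\Phi\|_p\leq C\Lambda^{w/2-(k+2)/p}I^{1/p}\qquad\text{for}\quad\frac{\max(w-2,0)}{2k}\leq\frac1p\leq\frac w{2k+4}.
\]

Suppose first that all factors have weight at most $k+2$. The upper limits for $1/p$ sum to more than $1$. The lower limits sum to at most $1$: each is at most $\frac12$, and if three or more are non-zero their sum is at most $(2k+6-6)/2k$. So we can choose exponents with $\sum1/p=1$, and the integral is at most $C\Lambda^{(k+3)-(k+2)}I=C\Lambda I$.

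If some factor has larger weight, integrate by parts until its weight is $k+2$. This does not create monomials of the excluded type. The other factors now have total weight $k+4$. Either they all have weight at most $k+2$, or the monomial is $T*\nabla^kU*\nabla^{k+1}U$, where one of the last two factors is a derivative of $T$. After at most one more integration by parts, whose error terms belong to the first case, it becomes $T*\nabla^kU*\nabla^{k+2}T$. The integral of this is at most $C\sqrt{\Lambda IG}$.
\end{proof}

The excluded type is handled by a curvature version of Lemma \ref{lem:null}.

\begin{lemma}\label{lem:hard}
The integral of a scalar metric monomial with factors $T$, $\nabla^i\Rm$ and $\nabla^j\Rm$, where $i+j=2k+1$, is negligible.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:easy}, modulo negligible terms we may commute derivatives and move them from one curvature factor to the other by parts. There are at least $17$ derivative indices and only $11$ other indices. So at least two pairs of derivative indices are contracted with each other. Put one such pair on each curvature factor. By the second Bianchi identity, $\Delta\Rm$ is a linear combination of index permutations of $\nabla^2\Ric$, up to $\Rm*\Rm$. Thus we may assume that both curvature factors are derivatives of $\Scal$ or of an untraced $\Ric$.

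If a derivative index is contracted with an index of $\Ric$, move that derivative onto that factor and use $\nabla_a\Ric_{ab}=\frac12\nabla_b\Scal$. This lowers the number of $\Ric$ factors. So we may also assume that derivative indices are contracted only with one another or with $T$.

The number of derivative indices is odd, so one or three of them are contracted with $T$. If three are, move them onto the same factor. The integral is then negligible, because $T$ is skew in its last two indices. Otherwise call the one index $p$, and split each of the remaining $k$ pairs between the two curvature factors. Put
\[
 Y_{c,ab}=\nabla_a\Ric_{bc}-\nabla_b\Ric_{ac}.
\]
Up to sign $Y_c=\nabla_iR_{ic}$, so \eqref{eq:bianchi} shows that
\begin{equation}\label{eq:Y}
 \pi_\fm\nabla^jY=(\text{a linear expression in }\nabla^{j+2}T)+\cM_{j+3}.
\end{equation}
There are three cases.

(a) \emph{The other two indices of $T$ are contracted together.} The integrand is a multiple of $T_{a,ap}\nabla_p|\nabla^k\Ric|^2$ or of $T_{a,ap}\nabla_p|\nabla^k\Scal|^2$. Integrate by parts and apply Lemma \ref{lem:easy}.

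(b) \emph{The torsion appears as $T_{a,pb}$, and $b$ is contracted with an index of $\Ric$.} Move $\nabla_p$ onto that factor. Since $T_{a,pb}\nabla^k\nabla_p\Ric_{bc}=\frac12\langle T_a,\pi_\fm\nabla^kY_c\rangle$, the integral is negligible by \eqref{eq:Y} and Lemma \ref{lem:easy}.

(c) \emph{The torsion appears as $T_{p,ab}$, and $a,b$ are contracted with indices of $\Ric$.} The integral vanishes unless these indices lie on different factors, in which case it is a multiple of
\[
 Z=\int T_{p,ab}\langle\nabla^k\nabla_p\Ric_{ac},\nabla^k\Ric_{bc}\rangle .
\]
In particular, the lemma is already proved for monomials with a factor $\Scal$. Consider
\[
 Z'=\int T_{p,ab}\langle\nabla^{k-1}\nabla_pY_{c,ai},\nabla^{k-1}Y_{c,ib}\rangle
 =\frac12\int\big\langle T_p,[\nabla^{k-1}\nabla_pY_c,\nabla^{k-1}Y_c]\big\rangle ,
\]
where the indices of the two copies of $\nabla^{k-1}$ are contracted together. Since $T_p$ is orthogonal to $[\fh,\fh]$, every non-zero contribution involves the $\fm$-part of one entry of the bracket. So $Z'\approx0$, by \eqref{eq:Y} and Lemma \ref{lem:easy}. On the other hand, expand $Z'$ according to
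\[
 Y_{c,ai}Y_{c,ib}=(\nabla_a\Ric_{ic}-\nabla_i\Ric_{ac})(\nabla_i\Ric_{bc}-\nabla_b\Ric_{ic}).
\]
In two of the four terms $\nabla_i$ is contracted with an index of $\Ric$, so they reduce to monomials with a factor $\Scal$. In another, three derivative indices are contracted with $T$. The last is $-Z$, up to the order of derivatives. Hence $Z\approx-Z'\approx0$.
\end{proof}

\begin{proposition}\label{prop:energy}
For every $\rH$ and every even $k\geq8$, we have $\frac d{dt}I_k\leq C_k\Lambda I_k$.
\end{proposition}

\begin{proof}
Since $k$ is even, the time derivative of $\int(|U|^{k+2}+|T|^{2k+4})$ is a sum of integrals of monomials with at least four factors. So it is negligible. Write $\llan V,W\rran=\int\langle\nabla^kV,\nabla^kW\rangle$. Lemma \ref{lem:variation}, \eqref{eq:Dstar} and integration by parts give
\begin{align}
 \frac12\frac d{dt}\|\nabla^{k+1}T\|^2&\approx\llan\nabla T,\nabla DA\rran\approx\llan\nabla D^*T,\nabla A\rran\notag\\
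 &\approx-\|\nabla^{k+1}\Div T\|^2-\mu\|\nabla^{k+1}\sym(\Div T^t)\|^2,\label{eq:e1}\\
 G&\approx\tfrac12\|\nabla^{k+1}dT\|^2+\|\nabla^{k+1}\Div T\|^2.\label{eq:e2}
\end{align}
Every error term here has at least three factors, two of them torsion factors, so Lemma \ref{lem:easy} applies.

For the curvature, we have
\[
 \dot R_{ijab}=\nabla_i\nabla_aS_{jb}-\nabla_i\nabla_bS_{ja}-\nabla_j\nabla_aS_{ib}+\nabla_j\nabla_bS_{ia}+\Rm*A,
\]
with $S=-\mu\sym(\Div T^t)+T*T$. Lemma \ref{lem:easy} gives the first line of
\begin{align*}
 \frac12\frac d{dt}\|\nabla^k\Rm\|^2&\approx-4\mu\llan R_{ijab},\nabla_i\nabla_a(\nabla_pT_{j,pb}+\nabla_pT_{b,pj})\rran\\
 &\approx8\mu\llan\nabla_i\nabla_a\nabla_pR_{ijab},T_{j,pb}\rran\\
 &\approx4\mu\llan\nabla_i\Delta R_{ijpb},T_{j,pb}\rran\approx2\mu\llan\nabla\Rm,\nabla dT\rran .
\end{align*}
The other steps use integration by parts, the symmetry $R_{ijab}=R_{abij}$ and the identity $\nabla_pR_{ijab}-\nabla_bR_{ijap}=\nabla_aR_{ijpb}$. Their errors come only from commuting derivatives. These errors are metric monomials with one torsion factor and two curvature factors, so they are negligible by Lemmas \ref{lem:easy} and \ref{lem:hard}. Splitting the last product into its $\fm$- and $\fh$-parts, and using \eqref{eq:bianchi} and Lemma \ref{lem:easy}, we find
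\begin{equation}\label{eq:e3}
 \frac12\frac d{dt}\|\nabla^k\Rm\|^2\approx-2\mu\|\nabla^{k+1}dT\|^2 .
\end{equation}
By \eqref{eq:e1}--\eqref{eq:e3}, $\frac d{dt}I\leq-cG+C(\Lambda I+\sqrt{\Lambda IG})\leq C\Lambda I$.
\end{proof}

\subsection{The continuation criterion}\label{sec:continuation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $y(t)=\int_0^t\Lambda$. Since $|A|\leq C\Lambda$, we have $e^{-Cy}g(0)\leq g(t)\leq e^{Cy}g(0)$. So the volume, and the constants in the first-order Sobolev inequalities for functions, change by factors of at most $e^{Cy}$. Proposition \ref{prop:energy} gives $I_k(t)\leq I_k(0)e^{C_ky}$. Interpolation, followed by repeated use of the Sobolev and Kato inequalities, yields
\begin{equation}\label{eq:growth}
 \sup_M\big(|T|^2+|\nabla^jU|\big)\leq B_je^{C_jy(t)}\qquad(j\geq0).
\end{equation}
Here $B_j$ depends on $\xi(0)$, but $C_j$ does not.

Suppose that $y$ is bounded. Then the metrics are uniformly equivalent and all $\nabla^jA$ are bounded. Integrating the evolution of the Christoffel symbols and of their derivatives, as in \cite[\S14]{Ham}, we see that $A$ is bounded in every $C^j$ norm of a fixed background metric. Now $\xi(t)=f_t\cdot\xi(0)$, where the bundle automorphisms $f_t$ solve a linear ordinary differential equation with coefficient $A$. So $f_t$ and $f_t^{-1}$ converge smoothly as $t\nearrow T_0$, and $\xi(t)$ converges smoothly to an $\rH$-structure. Theorem \ref{thm:main} then extends the flow beyond $T_0$, which is a contradiction.

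Hence $y(t)\to\infty$. By \eqref{eq:growth}, $y'\leq B_0e^{C_0y}$, that is, $(e^{-C_0y})'\geq-C_0B_0$. Integrating over $[t,T_0)$ gives $e^{-C_0y(t)}\leq C_0B_0(T_0-t)$. This is the assertion, with $c=1/C_0$.
\end{proof}

\subsection{Shi-type estimates}\label{sec:shi}

Under condition (i) of Theorem \ref{thm:C}, the Bianchi identities turn the evolution of $U$ into a strictly parabolic system, with no gauge.

\begin{lemma}\label{lem:system}
Assume (i). There is an algebraic tensor $\sfa$ with $\langle\sfa^{pq}\chi_p\chi_qV,V\rangle\geq c|\chi|^2|V|^2$ such that
\begin{equation}\label{eq:system}
 (\nabla^jU)^{\textstyle\cdot}=\sfa^{pq}\nabla_p\nabla_q\nabla^jU+\cM_{j+4}\qquad(j\geq0).
\end{equation}
\end{lemma}

\begin{proof}
We view $U$ as a section of the bundle of pairs $V=(R,\Psi)$, where $R$ has the symmetries of a Riemann curvature tensor and $\Psi\in\Lambda^1\otimes\Lambda^1\otimes\Lambda^2$. Up to $T*T$, the velocity $A$ is linear in $\nabla T$. So the formulae for $\dot R$ and $\dot T$ give $\dot U=\sfa_0^{pq}\nabla_p\nabla_qU+\cM_4$, with $\sfa_0$ algebraic. We also have the constraints
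\[
 \nabla_{[p}R_{ij]}=0,\qquad[\nabla_p,\nabla_q]T=\cM_3,\qquad\pi_\fh\nabla^2T=\cM_3,\qquad\pi_\fm\nabla\Rm+\nabla dT=\cM_3 .
\]
Write them together as $\ell^p\nabla_pU=\cM_3$, with $\ell$ algebraic.

Let $|\chi|=1$ and $\ell^p\chi_pV=0$. The first constraint and the symmetries of $R$ give $R_{ij}=\chi_i\beta_j-\chi_j\beta_i$, where $\beta_j=\chi\wedge Pe_j$ and $P_{jb}=\chi_i\chi_aR_{ijab}$. The other three give $\Psi=\chi\otimes\tau$ with $\tau_j=\chi_j\omega-\pi_\fm\beta_j$ and $\omega\in\Lambda^2_\fm$. The velocity determined by $\Psi$ is $s+\omega$, where $s_{jb}=-\mu\chi_p(\tau_{j,pb}+\tau_{b,pj})$. Therefore
\[
 \langle\sfa_0^{pq}\chi_p\chi_qV,V\rangle=4\langle P,s\rangle+\langle\sigma_\chi(s+\omega),\tau\rangle=4\mu|\pi_\fm\beta|^2+|\omega|^2+\mu^{-1}|s|^2 .
\]
If this vanishes, then $P=0$ by (i), and so $V=0$. By compactness, $\sfa^{pq}=\sfa_0^{pq}+\kappa(\ell^p)^t\ell^q$ has positive symbol for large $\kappa$. Since $(\ell^p)^t\ell^q\nabla_p\nabla_qU=\cM_4$, this proves \eqref{eq:system} for $j=0$. The general case follows from Lemma \ref{lem:variation} by commuting derivatives.
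\end{proof}

We now combine local energy estimates with rescaling, a method also used for fourth-order curvature flows \cite{Str}.

\begin{lemma}\label{lem:local}
Assume (i) and let $k\geq n$. Suppose that $|T|+\sum_{j\leq k}|\nabla^jU|\leq B$ and $\Lambda\leq K$ on $M\times[0,1]$. Then $\sum_{j\leq k}|\nabla^jU|\leq C(k,B)K$ at time $1$.
\end{lemma}

\begin{proof}
Fix $x\in M$. Pull the flow back by the exponential map of $g(1)$ at $x$, to a ball whose radius depends only on $n$ and $B$. The bounds on $\Rm$ and $\nabla\Rm$ show that $g(1)$ is uniformly equivalent to the Euclidean metric there, with bounded Christoffel symbols. The bounds on $S$ and $\nabla S$ extend this to all $t\in[0,1]$. Since $\nabla\sfa=T\diamond\sfa$, the coefficients $\sfa$ are uniformly Lipschitz in space. So G\aa rding's inequality
\[
 \int\langle\sfa^{pq}\nabla_qV,\nabla_pV\rangle\geq c\|\nabla V\|^2-C\|V\|^2
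\]
holds with uniform constants for $V$ compactly supported in the ball.

For $j\leq2k$, a monomial of weight $j+4$ has at most one factor $\nabla^iU$ with $i>k$. Hence $|\cM_{j+4}|\leq C(|T|^2+\sum_{i\leq j+1}|\nabla^iU|)$. Let $\phi$ be a cut-off function. Multiply \eqref{eq:system} by $\phi^2\nabla^jU$, integrate by parts, and apply G\aa rding's inequality to $\phi\nabla^jU$. With Young's inequality, this gives
\begin{equation}\label{eq:local}
 \frac d{dt}\int\phi^2|\nabla^jU|^2+c\int\phi^2|\nabla^{j+1}U|^2\leq C\int\big(\phi^2+|\nabla\phi|^2+|\phi\,\partial_t\phi|\big)\Big(|T|^4+\sum_{i\leq j}|\nabla^iU|^2\Big).
\end{equation}
Choose space-time cut-offs $\phi_0,\dots,\phi_{2k}$ which vanish near $t=0$, such that $\phi_j=1$ on the support of $\phi_{j+1}$, and $\phi_{2k}=1$ on the ball of half the radius at time $1$. By induction on $j$, \eqref{eq:local} shows that
\[
 \sup_t\int\phi_j^2|\nabla^jU|^2+\int_0^1\!\!\int\phi_j^2|\nabla^{j+1}U|^2\leq CK^2\qquad(j\le 2k).
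\]
Sobolev embedding at time $1$ gives the bound at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(i)$\Rightarrow$(ii). Suppose $d(\chi)v=0$ with $\chi\ne0$, and put $A=\Theta_uv$. Then $A\in\operatorname{im}k_\chi$ by Proposition \ref{prop:kernel}, and $k_\chi^t\sfb A=0$. So $A=0$, and \eqref{eq:gauged} is strictly parabolic by \eqref{eq:square}.

(ii)$\Rightarrow$(i). For any first-order gauge the symbol is $\sfb^{-1}\sigma_\chi^t\sigma_\chi+k_\chi x_\chi$, where $x_\chi$ is the symbol of the linearisation of $X$. Its restriction to $\ker\sigma_\chi$ has rank at most $n$. If (i) fails, then $\dim\ker\sigma_\chi>n$ for some $\chi\neq0$, so the symbol is not invertible.

(i)$\Rightarrow$(iii). Let $\Lambda\leq K$ on $[0,t]$, with $Kt\leq1$. Fix $k\geq n$ and put
\[
 \Omega(s)=\sup_M\Big(|T|^2+\sum_{j\leq k}|\nabla^jU|^{2/(j+2)}\Big).
\]
Let $s\,\Omega(s)$ attain its maximum $L$ over $[0,t]$ at $s_1$, and suppose that $L\geq2$. The flow is invariant under the rescaling $(g,s)\mapsto(\lambda^2g,\lambda^2s)$, so we may assume that $\Omega(s_1)=1$ and $s_1=L$. Then $\Lambda\leq1/L$ and $\Omega\leq2$ on $[L-1,L]$. Lemma \ref{lem:local} gives $1=\Omega(L)\leq CL^{-2/(k+2)}$, so $L\leq C$. Thus $\Omega(s)\leq C/s$ on $(0,t]$. Now rescale $[t/2,t]$ to unit length and apply Lemma \ref{lem:local} once more. Scaling back gives $|\nabla^jU|\leq CKt^{-j/2}$ at time $t$, for $j\leq k$.

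(iii)$\Rightarrow$(i). If (i) fails, then $\rH$ contains the group $\SO(2)$ of rotations of some plane. On the torus $\mathbb R^n/2\pi\mathbb Z^n$, consider the metrics
\[
 g_N=e^{2f_N}(dx_1^2+dx_2^2)+dx_3^2+\dots+dx_n^2,\qquad f_N=N^{-2}\sin Nx_1,\quad N\in\mathbb N .
\]
Each has a torsion-free $\SO(2)$-structure, hence a torsion-free $\rH$-structure, which is a stationary solution of \eqref{eq:flow}. The Gauss curvature of the first factor is $e^{-2f_N}\sin Nx_1$. So $\Lambda$ is bounded independently of $N$, while $\sup|\nabla\Rm|\to\infty$. This contradicts (iii) for $j=1$.

\emph{The blow-up rate.} Assume (i). We claim that there are $\delta>0$ and $C_*\ge1$ such that
\begin{equation}\label{eq:claim}
 K:=\Lambda(t)=\max_{[0,t]}\Lambda\quad\text{and}\quad Kt\leq\delta\qquad\Longrightarrow\qquad K\leq C_*\Lambda(0).
\end{equation}
Rescale so that $t=1$, and put $e=|U|^2+|T|^4$. Choose $x$ with $e(x,1)=K^2$, and pull back by the exponential map of $g(1)$ at $x$ to the ball $\{|z|<R\}$. By (iii), $|\nabla U|\leq CKs^{-1/2}$ at time $s$, which is integrable in $s$. So if $\delta$ is small in terms of $R$, the bounds on the metric and Christoffel symbols used in Lemma \ref{lem:local} hold on this ball, with constants independent of $R$. For $j=0$, \eqref{eq:local} needs only these bounds and $\Lambda\leq1$. Also $\partial_s|T|^4\leq C|T|^2|\nabla U|+Ce$, by Lemma \ref{lem:variation}.

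Take $\phi=\psi\exp(-\sqrt{1+|z|^2})$, where the cut-off $\psi$ has bounded gradient and equals $1$ for $|z|\leq R-1$. We obtain
\[
 \frac d{ds}\int\phi^2e\leq C\int\phi^2e+CR^n\exp(-2R)K^2 .
\]
At time $1$ we have $|\nabla e|\leq CK^2$ by (iii), so $\int\phi^2e\geq cK^2$. Hence
\[
 cK^2\leq C\Lambda(0)^2+CR^n\exp(-2R)K^2 .
\]
Choosing $R$ large, and then $\delta$ small, proves \eqref{eq:claim}.

Finally, let $t_0<T_0<\infty$. We have $\Lambda(t_0)>0$, since otherwise the solution would be stationary from $t_0$ on. By Theorem \ref{thm:B}, there is a first time $t\in(t_0,T_0)$ with $\Lambda(t)=2C_*\Lambda(t_0)$. Applying \eqref{eq:claim} on $[t_0,t]$ gives $2C_*\Lambda(t_0)(t-t_0)>\delta$. Thus $\Lambda(t_0)\geq c/(T_0-t_0)$ with $c=\delta/(2C_*)$.
\end{proof}

\end{document}
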